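# From Morse-Smale to all Links in any Three-Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract**

On every closed three-manifold we construct a codimension-one bifurcation from a Morse-Smale flow without closed orbits to a Smale flow whose closed orbits realise every link in that manifold. The bifurcation is a Shil'nikov saddle-node. For an orientable manifold of Heegaard genus $g\ge2$, the least number of homoclinic curves it requires is $g$ or $g+1$, and both values occur in every such genus.

Ghrist and Young [12] showed that a Morse-Smale flow on $\mathbb R^3$ or $S^3$ can acquire all knots and links in one bifurcation, using a saddle-node with four homoclinic curves. We remove the restriction on the manifold and find, to within one, how many curves are needed.

**Main Theorem:** *Every closed connected 3-manifold $M$ carries a codimension-one Shil'nikov bifurcation $X_\lambda$ such that*

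- *for $\lambda<0$, $X_\lambda$ is Morse-Smale and has no closed orbits;*
- *for $\lambda>0$, $X_\lambda$ is Smale, and every oriented link in $M$ is isotopic to a union of its closed orbits.*

*If $M$ has Heegaard genus $g$, then $\max(2,g+1)$ homoclinic curves suffice (three, if $M$ is non-orientable of genus one). For orientable $M$, at least $\max(2,g)$ are necessary, and for each $g\ge2$ both $g$ and $g+1$ occur as the minimum.*

In particular, the minimum is two for $S^3$ and for lens spaces. Here a *Morse-Smale* field has a chain-recurrent set consisting of finitely many hyperbolic zeros and closed orbits, while a *Smale* field has a hyperbolic chain-recurrent set of dimension at most one. In both cases we also require stable and unstable manifolds to be transverse.

Flows on $S^3$ containing all links were discovered by Ghrist [9], whose examples include templates with two strips [10]. The later work known to us, including [11, 6, 7], also concerns links in $S^3$. Placing such an example in a ball of $M$ produces only the links that lie in a ball. The realisation of a given template by Smale flows on other manifolds is studied in [18], but we know of no earlier template carrying all links of an arbitrary $M$.

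Two of our ideas come from [9]: to work near an untwisted unknot which is unlinked from the other orbits in use, and to play twists of opposite signs against each other. We do not use the universality theorem itself. Our diagrams obey the crossing rule of grid diagrams [5]. For dynamical background, see [3, 4, 14].

## 1 Introduction

Links are tame and oriented, and closed orbits are oriented by the flow.

**Definition 1.1** An invariant set in a 3-manifold $W$ is *universal in $W$* if every link in $W$ is isotopic to a union of its closed orbits.

Birman and Williams [2] collapse a hyperbolic saddle set to a branched surface, its *template*, without changing these links. It will be easier for us to keep both the stable and the unstable coordinate.

Let $T_k$ be the full twist on $k$ strands. We need the following form of the theorems of Alexander [1] and Garside [8].

**Lemma 1.2** *An oriented tangle in $D^2\times I$, with $a$ incoming ends on the bottom and $a$ outgoing ends on the top, is obtained from some $k$-braid, $k\ge\max(a,2)$, by closing its last $k-a$ strands. Given any $k$-braid $\zeta$, this braid can be written $T_k^e\omega\zeta$, with $e\in\mathbb Z$ and $\omega$ a nonempty positive word.*

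*Proof:* Close the tangle by $a$ parallel strands in a small ball, and apply Alexander's braiding procedure away from that ball. For the second claim, note that $T_k$ is central and that each $T_k\sigma_i^{-1}$ is a positive word. □

Our lower bound rests on the following result.

**Theorem 1.3 (Kobayashi and Nishi [13])** *If a closed connected orientable 3-manifold contains a genus $n$ handlebody into which every knot can be isotoped, then it has a Heegaard splitting of genus $n$.*

## 2 The Shil'nikov Saddle-node

### 2.1 Local and global conditions

A *Shil'nikov bifurcation* is a smooth family $X_\lambda$ with two properties.

**X1** $X_0$ has a quadratic saddle-node $o$ whose nonzero eigenvalues have opposite signs. The family unfolds it generically, and the zeros disappear for $\lambda>0$.

**X2** The stable and unstable sets of $o$ meet transversally in $n$ homoclinic curves $\gamma_i$, none lying in the strong stable or strong unstable manifold.

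Let $\Gamma_0=\{o\}\cup\bigcup\gamma_i$, and let $\Gamma_\lambda$ be the maximal invariant set in a small neighbourhood of $\Gamma_0$. Shil'nikov [16] proved that for small $\lambda>0$ it is a suspended full shift on $n$ symbols, the symbols recording which $\gamma_i$ an orbit follows.

### 2.2 Linear models

On the *box* $[-n-1,n+1]^2\times[-1,1]$, put
$$\dot u=\rho u,\qquad \dot s=-\rho s,\qquad \dot\theta=\rho(\lambda+\theta^2)+1-\rho,$$
where $\rho(\theta)\in[0,1]$ is smooth, equals $1$ near $0$, and vanishes near $\pm1$.

Attach $n$ *tubes* $D^2\times I$ carrying the product flow. Tube $i$ joins the disc of radius $1/10$ about $(c_i,0)$ in the top face to that about $(0,d_i)$ in the bottom face, by
$$(c_i,0)+v\mapsto(0,d_i)+A_iv.$$
The $c_i$ are distinct elements of $\frac12\mathbb Z\cap[-n,n]$, as are the $d_i$, and $A_i$ is diagonal with entries $\pm1$. The result is a handlebody $N$.

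Its *sections* are the squares $\theta=\text{const}$ and the discs $D^2\times\{t\}$. The words *above* and *below* refer to the direction of the flow.

**Proposition 2.1** *The model satisfies **X1** and **X2**, and its maximal invariant set at $\lambda=0$ is $\Gamma_0$. For small $\lambda>0$, the links of closed orbits are independent of $\lambda$ up to isotopy in $N$.*

*Proof:* At $\lambda=0$ no trajectory crosses $\theta=0$. The local stable and unstable sets of the origin are $\{u=0,\theta\le0\}$ and $\{s=0,\theta\ge0\}$. A trajectory which stays in $N$ and passes through a tube has $s=0$ before it and $u=0$ after it. It is therefore the core of the tube, along which the two sets are transverse. The only other trajectory staying in $N$ is the origin.

For $\lambda>0$, label each trajectory crossing the box by its $u$-coordinate at the top and its $s$-coordinate at the bottom. The return map through tube $i$ is
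$$F(u,s)=(0,d_i)+A_i\big(\Lambda(u-c_i),\,s/\Lambda\big),\tag{1}$$
where $\Lambda\to\infty$ as $\lambda\searrow0$. This is a linear horseshoe with $n$ strips. Its periodic points vary continuously with $\Lambda$ and remain distinct. □

## 3 Twist and Bridges

Fix a small $\lambda>0$, and let $N$ lie in a 3-manifold $W$. Let $\kappa$ be a closed orbit along which the product of the $A_i$ is the identity. Coordinates $(u,s)$ centred on $\kappa$ can then be continued consistently around it, and $us$ is constant on nearby trajectories. In these coordinates *east* means $u>0$ and *north* means $s>0$.

**Definition 3.1** An *elbow* is a path in a section of the box which leaves $\kappa$ along a $u$-segment and returns to $\kappa$ along an $s$-segment. These segments are its *$u$-side* and *$s$-side*, and its ends are its *feet*. It is *regular* if it leaves to the east and arrives from the north.

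A *bridge* is a coordinate rectangle in such a section with two opposite vertices on $\kappa$. It is bounded by two elbows, and is *regular* if both are. A *connector* is an elbow or a bridge.

The corner of an elbow is homoclinic to $\kappa$. Consider disjoint connectors $R_0,\dots,R_J$ subject to three conditions.

**B1** $R_0$ is a bridge occupying the SE quadrant at one foot and the NW quadrant at the other. The other connectors are regular, and $R_1$ is a bridge. Going around $\kappa$ from the SE foot of $R_0$, the last foot met belongs to $R_1$.

**B2** $\kappa$ bounds an embedded disc $\Delta\subset W$ which leaves $\kappa$ along the SW diagonal and meets the connectors only at their feet.

**B3** No trajectory other than $\kappa$ runs in positive time from an $s$-side to a $u$-side.

Let $Z$ be the solid torus $|u|,|s|\le\eta$ about $\kappa$, with $\eta$ small. Measure *longitude* in $[0,1)$ from the SE foot of $R_0$.

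**Definition 3.2** A *schedule* is a permutation $\pi$ of $\{1,\dots,\nu\}$ together with, for each $j$, an elbow $\alpha_j$ belonging to one of $R_1,\dots,R_J$. We write $j\xrightarrow{\alpha_j}\pi(j)$. Choose $0<t_1<\dots<t_\nu\ll\eta$. The *standard link* of the schedule consists of the following arcs, for each $j$.

1. The *turn* $(t_j,\eta)\to(t_j,-t_j)\to(\eta,-t_j)$, at longitude $0$.
2. A *wall arc* at $(\eta,-t_j)$, running forward to the first foot of $\alpha_j$.
3. An *elbow strand* beside $\alpha_j$. It follows $s=-t_j$ in the coordinates of the first foot, then $u=t_{\pi(j)}$ in those of the second.
4. A *wall arc* at $(t_{\pi(j)},\eta)$, running backward to longitude $0$.

Wherever two arcs cross in a section, the $s$-segment passes above the $u$-segment.

The turns lie side by side on a band. A *twisted standard link* is obtained by inserting $T_1^{e_1}\cdots T_\nu^{e_\nu}$ at the start of this band, where $T_j$ twists the first $j$ strands and the $e_j$ are arbitrary integers.

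**Proposition 3.3** *Under **B1**–**B3**, every twisted standard link is isotopic in $W$ to a union of closed orbits.*

*Proof:* *Step 1: the orbits.* We follow the elbows in the order of the schedule, but replace each turn by a circuit of $R_0$. At index $j$, an orbit follows $\kappa$, crosses $R_0$ from its SE foot, follows $\kappa$, returns by the other elbow of $R_0$, follows $\kappa$ again, and leaves by $\alpha_j$.

Call the three stretches along $\kappa$ *passes*. The sides of arrival and departure place them in the quadrants $Q=\mathrm{NE},\mathrm{NW},\mathrm{SE}$ respectively. Let $w_j^Q$ count their revolutions, relative to the backward wall arc, the constant path and the forward wall arc respectively.

By (1), closed orbits with these itineraries exist for all large $w_j^Q$. The *level* $|us|$ of a pass is within a bounded factor of $\Lambda_\kappa^{-w_j^Q}$, where $\Lambda_\kappa>1$ is the multiplier of $\kappa$. Put
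$$\delta_j^Q=w_j^Q-w_{j+1}^Q,\qquad w_{\nu+1}^Q=0.$$
If all $\delta_j^Q$ are large, then the levels in each quadrant are small and increase with $j$.

*Step 2: straightening.* Consider the compact set formed by $\kappa$, the forward trajectories of the $s$-sides and the backward trajectories of the $u$-sides. By **B3**, its stable and unstable parts meet off $\kappa$ only at corners of elbows. There the stable part lies above the section and the unstable part below. Away from these corners, the coordinates centred on $\kappa$ are thus single-valued near this set.

Each pass lies on a surface $us=\text{const}$. In that surface, take the annulus lying in $Z$ in the quadrant of the pass. Enlarge it by the arcs of hyperbolas, in sections, which join it to the pass. The enlarged annuli are disjoint, except that their edges may cross in the section of an elbow, near its corner.

We may therefore move each pass within its own annulus to any homotopic arc, provided that at the corners we keep $s$-arcs slightly above the section and $u$-arcs slightly below. The crossings depend only on the order of the levels, so we may draw the hyperbolas as right angles with vertices $(\pm t_j,\pm t_j)$.

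This produces the wall arcs and elbow strands of Definition 3.2. In place of the $j$th turn there is a detour in the section of $R_0$. It runs from $(t_j,\eta)$ to $(t_j,t_j)$, east and around $R_0$, north to $(t_j,-t_j)$, and on to $(\eta,-t_j)$. These detours lie in order on a single band. In addition, each pass makes $w_j^Q$ revolutions where it crosses the diagonal of its quadrant. Let $L_0$ be the link with these revolutions omitted.

*Step 3: cancelling the twist.* Extend $\Delta$ across $\kappa$ along the diagonal of $Q$, obtaining a disc $\Delta^Q$. Push the three discs apart. By **B2**, $L_0$ meets $\Delta^Q$ in just $\nu$ points, which lie on a radial segment crossing the band.

A full twist along the concentric subdisc containing the first $j$ points adds one revolution to the first $j$ passes in $Q$. So our link results from $L_0$ by twisting $\delta_j^Q$ times along each such subdisc. Shrink the subdiscs, within $\Delta^Q$, to neighbourhoods of their radial segments. The operation then becomes the insertion of $\prod_jT_j^{\pm\delta_j^Q}$ in the band.

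Reflection in $u$ or in $s$ carries NE to NW or to SE and preserves the direction of $\kappa$. Hence the sign for NE is opposite to the other two. The twists slide along the band and commute, so their total is
$$\prod_jT_j^{\pm(\delta_j^{\rm NE}-\delta_j^{\rm NW}-\delta_j^{\rm SE})}.$$
These exponents can be prescribed arbitrarily while all $\delta_j^Q$ remain large.

*Step 4: shortening the band.* The band lies in a thin ball about the union of $R_0$ and the square of $Z$ at longitude $0$. The rest of the link leaves this ball upward from the ends of the band, and otherwise misses it. The core of the band projects to an embedded arc in the section, so it is unknotted in the ball. The band is therefore isotopic, relative to its ends, to the band of turns with a fixed number of full twists. Absorb that number in $e_\nu$. □

## 4 Universal Templates

Let $H$ be a regular neighbourhood of $\Delta\cup R_1\cup\dots\cup R_J$. It is a ball with one handle for each of these connectors.

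**Theorem 4.1** *Assume **B1**–**B3**. Let $L\subset H$ be a link which, whenever $R_i$ is an elbow, runs through its handle only in the direction of that elbow. Then $L$ is isotopic in $W$ to a union of closed orbits.*

*Proof:* We find a twisted standard link isotopic to $L$. The passages of $L$ through the handles determine regular elbows $\beta_1,\dots,\beta_a$. Let $x'$ be the last foot in **B1**, and $x$ the other foot of $R_1$. Denote the elbows of $R_1$ by $\alpha:x\to x'$ and $\alpha':x'\to x$.

Given $b\ge2a$ and a bijection $\psi:\{1,\dots,b-a\}\to\{a+1,\dots,b\}$, take the schedule
$$j\xrightarrow{\alpha}b+j\xrightarrow{\alpha'}\psi(j)\quad(1\le j\le b-a),\qquad b-a+i\xrightarrow{\beta_i}i\quad(1\le i\le a).$$
Insert a single twist $T_k^e$, with $k\le b$. Call the last $a$ elbow strands *external*.

*Step 1: isolating a tangle.* Slide the band of turns up $Z$ to the longitude of $x$, letting the wall arcs adjust along their own lines. The turns with index greater than $b$ lie above all the others, so we can slide them on to $x'$.

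On either elbow of $R_1$, strand $j$ crosses above strand $j'$ exactly when
$$j>j'\quad\text{and}\quad\pi(j)>\pi(j').\tag{2}$$
External strands have the smallest values of $\pi$, so they never cross above the others. Lower those which lie beside $R_1$ to a parallel copy of $R_1$.

The turns and the remaining strands beside $R_1$ now form a tangle $\tau$ in a thin slab about $R_1$. Its incoming ends are $(t_i,\eta)$ and its outgoing ends are $(\eta,-t_{b-a+i})$, for $1\le i\le a$. All lie at the foot $x$, on the outside of the diagram. We keep their positions fixed, so that the link outside the slab is independent of $b,\psi,k,e$.

Let $C$ be the ball formed by the slab and the part of $Z$ from longitude $0$ to just below $x'$. Add handles along $R_2,\dots,R_J$ and the lowered copy of $R_1$. Since $\Delta$ collapses to an arc of $\kappa$, this handlebody is isotopic to $H$.

Outside the slab, our link consists of the external strands, which run monotonically through the handles, and $2a$ disjoint wall arcs on $\partial C$. Tilted in a collar of $\partial C$, these arcs form a spherical braid. Braids are invertible, so $L$ can be isotoped to agree with our link in the handles and the collar. The remainder of $L$ lies in $C$ and can be shrunk into the slab. It thus suffices to show that $\tau$ can be any oriented tangle with the given ends.

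*Step 2: reading the tangle.* The diagram of $\tau$ winds around the centre of $R_1$. As they enter the turns at $x$, its strands occupy positions $1,\dots,b$, counted from the outside. Follow them once around. By (2) and the crossing rule for turns, the strand with the larger starting position is above at every crossing.

Strand $j\le b-a$ returns to position $\psi(j)$. The last $a$ strands leave after the first turn, outermost and in reverse order. Extend $\psi$ by $\psi(b+1-i)=i$ for $1\le i\le a$. Let $B_\psi$ be the braid with this permutation in which strand $j$ lies at height $j$. Then $\tau$ is $T_k^eB_\psi$ with its inner $b-a$ strands closed.

*Step 3: choosing the permutation.* Take $k$ as in Lemma 1.2 for the desired tangle. All crossings of $B_\psi$ have the same sign, which we call positive. For a positive word $\omega=\sigma_{i_1}\cdots\sigma_{i_h}$, $h\ge1$, set $b=(h+1)k$. Divide the positions into consecutive blocks $0,\dots,h$ of size $k$.

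For $1\le r\le h$, let $\psi$ carry block $r-1$ to block $r$ by translation, followed by the transposition $(i_r,i_r+1)$ within the block. Let it carry the first $k-a$ positions of block $h$ to $a+1,\dots,k$, in order.

Then $B_\psi$ consists of $h+1$ cables. The first $h$ each move one block inward, carrying one letter of $\omega$. The last moves outward above them all, carrying a braid $\zeta$ which depends only on $k$ and $a$.

Closing the innermost block makes a curl in the cable. Pulling it tight removes that block at the cost of a full twist. After $h$ such moves, $\tau$ is the $k$-braid $T_k^{e\pm h}\omega\zeta$ with its inner $k-a$ strands closed. Lemma 1.2 supplies $\omega$ and $e$, and Proposition 3.3 finishes the proof. □

We now satisfy **B1**–**B3** with few tubes. For $n\ge2$, take
$$c_0=d_0=0,\quad A_0=-I;\qquad c_i=n-i,\quad d_i=i,\quad A_i=I\quad(1\le i<n).$$
Fix $m\ge1$ and a sufficiently large $\Lambda$. Let $\kappa$ have itinerary $0\,0\,1^m2^m\cdots(n-1)^m$.

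Let $p$ be its crossing of the box between the two $0$'s. Let $r_0,\dots,r_\ell$, with $\ell=m(n-1)$, be the subsequent crossings. From here on, $u$ and $s$ are the labels in (1). We have
$$u(p)<u(r_\ell)<\dots<u(r_0),\qquad s(p)<s(r_0)<\dots<s(r_\ell).\tag{3}$$
Indeed, (1) gives $u(p)<0<u(r_\ell)$ and $s(p)<0<s(r_0)$. The other inequalities follow from the order of the $c_i$ and $d_i$, because $F$ preserves order in tubes $i\ge1$. Choose the compass directions to agree with $(u,s)$ at $p$. They are then reversed at every $r_j$.

In each section of $N$, draw the SW diagonal ray from each point of $\kappa$ to the boundary. By (3), these rays are disjoint. On the top and bottom faces they miss the mouths of the other tubes. They therefore sweep out an annulus from $\kappa$ to a simple closed curve on $\partial N$. Attach a 2-handle along that curve, and call the result $W_{n,m}$. The annulus and the core of the handle form a disc $\Delta$.

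**Theorem 4.2** *The saddle set of this model is universal in $W_{n,m}$.*

*Proof:* Write $[y,y']$ for the rectangle with opposite vertices $y,y'$. In successively higher sections, place:

- the bridge $R_1=[p,r_0]$;
- the bridge $R_0=[r_0,r_1]$;
- for $j=1,\dots,\ell-1$, the bridge $[p,r_j]$ if $m\mid j$, and the elbow $p\to r_j$ otherwise.

Conditions **B1** and **B2** follow from (3). So does **B3** within one crossing of the box: an $s$-side of a lower connector and a $u$-side of a higher one share no label except possibly a foot.

Suppose next that $z$ lies on an $s$-side with foot $y$, and that $F^h(z)\notin\kappa$, $h\ge1$, lies on a $u$-side with foot $y'$. Put $y''=F^h(y)$. The point $F^h(z)$ has the same $u$-label as $y''$ and lies within $O(\Lambda^{-h})$ of it. Hence $y'$ and $y''$ are distinct points arriving through the same tube, and the $u$-side at $y'$ reaches $u(y'')$.

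The points arriving through tube $i\ge1$ are the $r_j$ with $(i-1)m<j\le im$. The only possible $u$-sides at these points run from $r_{im}$ with $u$ decreasing, or from $r_1$ with $u$ increasing. Both point away from the other points of that tube.

For tube $0$ we have $\{y',y''\}=\{p,r_0\}$. Their $s$-labels differ by an amount of exact order $\Lambda^{-1}$, so $h=1$. Then $z$ is one of the other two vertices of $[p,r_\ell]$. But no $s$-side at $p$ reaches $s(r_\ell)$, and none at $r_\ell$ reaches $s(p)$. This proves **B3**.

It remains to put an arbitrary link in the position required by Theorem 4.1. In one section, form the fan of triangles $p\,r_jr_{j+1}$, with oriented edges $E_j=pr_j$ and $D_j=r_jr_{j+1}$. Whenever both ends of an edge enter the same tube, add the strip which the edge sweeps out before returning. Let $K$ be the union of the fan, these strips and $\Delta$.

Every other section meets $K$ in disjoint trees whose leaves lie on its boundary. Collapse the tubes onto $K$, then the two halves of the box onto $K$ and the section of the fan, and finally that section onto $K$. This shows that $W_{n,m}$ is a regular neighbourhood of $K$. It has a 0-handle about $\Delta$, a 1-handle for each edge, and 2-handles expressing
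$$E_jD_j=E_{j+1},\qquad D_j=D_{j-1}\ \ (m\nmid j),\qquad E_\ell=E_0^{-1}.$$

Push the link off the 2-handles by general position. Sliding one strand at a time across them, make the following replacements in order.

1. Replace $D_j^{-1}$ by $E_{j+1}^{-1}E_j$.
2. For $m\nmid j$, in increasing order of $j$, replace $E_j^{-1}$ by $D_jE_{j+1}^{-1}$.
3. Replace $D_j$ by $D_i$, where $i=m\lfloor j/m\rfloor$, and then by $E_i^{-1}E_{i+1}$.
4. Replace $E_\ell^{\pm1}$ by $E_0^{\mp1}$.

The link now uses only $E_0,\dots,E_{\ell-1}$, and runs backward along $E_j$ only when $m\mid j$. Moved to their respective sections, these edges are isotopic to the cores of the handles of $H$. Theorem 4.1 applies. □

**Corollary 4.3** *The orientable handlebody of genus $g\ge1$, and the non-orientable handlebody of genus $g\ge2$, each contain a model with $g+1$ tubes whose saddle set is universal.*

*Proof:* For $m=1$, collapse the triangles from the edges $D_j$, and then the one strip from $E_\ell$. What remains of $K$ is $\Delta\cup E_0\cup\dots\cup E_{n-2}$. So $W_{n,1}$ is the orientable handlebody of genus $n-1$.

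For the non-orientable case, keep $m=1$ and replace tube $1$ by two tubes, traversed in succession. Give them $(c,d)=(n-1,\frac12)$ and $(-1,1)$, both with $A=\operatorname{diag}(-1,1)$. Between $r_0$ and $r_1$, the orbit $\kappa$ acquires a crossing $q$ near $(-1,\frac12)$. At $q$, east is the direction of increasing $u$ and north that of decreasing $s$.

The rays remain disjoint, and $K$ gains the edge $pq$. Attaching the 2-handle now gives the non-orientable handlebody of genus $n$, and there are $n+1$ tubes.

Add the regular elbow $r_0\to q$ below $R_1$, and the regular elbow $q\to p$ between $R_1$ and $R_0$. We have $u(q)<u(p)$ and $s(r_0)<s(q)<s(r_1)$, and $q$ is alone in its tube. The verification of **B1**–**B3** is therefore unchanged.

Finally, place $E_0$ and $pq$ in a section below the other $E_j$. There the triangle $p\,r_0\,q$ meets $\Delta$ only at its vertices. Sliding across it replaces each passage $p\to q$ by $p\to r_0\to q$, and Theorem 4.1 applies again. □

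## 5 From Morse-Smale to a Universal Template

We next extend the model to a closed manifold without creating further closed orbits.

**Theorem 5.1** *Let a model $N$ of §2.2 be embedded in a closed 3-manifold $M$. There are a smooth field $X$ on $M$, equal to $X_0$ near $\Gamma_0$ and with no other homoclinic curves, and a $C^1$ submersion $\mu$ on a $C^2$-neighbourhood of $X$, with $\mu(X)=0$, such that:*

1. *if $\mu(Y)<0$, then $Y$ is Morse-Smale and has no closed orbits;*
2. *if $\mu(Y)>0$, then $Y$ is Smale, and its links of closed orbits are isotopic to those of the model for small $\lambda>0$.*

*Proof:* *Step 1: the extension.* An isolated invariant set admits a smooth function which is constant on it and has negative derivative along the flow elsewhere in a neighbourhood ([17]; see [15, §2]). Choose such a function $f$ for $\Gamma_0$. Extend it to $M$ so that its critical points off $\Gamma_0$ are nondegenerate.

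A partition of unity gives a field $X$, equal to $X_0$ near $\Gamma_0$, with $Xf<0$ off $\Gamma_0$ and those critical points. Its chain-recurrent set consists of $\Gamma_0$ and those points. Make $X$ linear, with distinct real eigenvalues, near each of them.

Call $o$ and the critical points of index one or two *saddles*. Each has strong stable and strong unstable curves, tangent to its extreme eigendirections. Each also has a stable or an unstable surface, and $o$ has both.

Every trajectory connecting saddles, other than the $\gamma_i$, leaves a fixed neighbourhood of the chain-recurrent set. The perturbation argument of the Kupka-Smale theorem [14], applied outside that neighbourhood, makes the stable curves and surfaces transverse to the unstable ones. Every connection is then a transverse intersection of two surfaces, and none lies in a strong curve.

*Step 2: a splitting.* Let $\Omega_X$ be the complement of the basins of the sinks and sources. It is compact, and consists of the saddles and their connections.

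A point close to a saddle, but off its local stable and unstable surfaces, leaves the saddle near a strong curve in one time direction. Since $\Omega_X$ is closed and meets the strong curves only at saddles, it lies in those local surfaces near each saddle. Transversality then isolates each connection, so there are finitely many. Each is tangent at both ends to the middle eigendirection.

Along a connection, put $E^c=\mathbb RX$. Let $E^u$ be the strong unstable coordinate direction, transported from the initial saddle. Let $E^s$ be the strong stable coordinate direction, transported from the terminal saddle. By transversality, these lines are independent and converge at both ends to the corresponding eigendirections.

Thus $TM=E^s\oplus E^c\oplus E^u$ is a continuous invariant splitting over $\Omega_X$. Connections spend bounded time away from the saddles, so the splitting is dominated, with $E^s$ uniformly contracted and $E^u$ uniformly expanded.

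*Step 3: nearby fields.* For $Y$ near $X$, the set $\Omega_Y$ lies near $\Omega_X$ and inherits such a splitting [3, Appendix B]. The vector $Y$ is invariant under its own flow and bounded in both time directions. Hence
$$Y\in E^c\quad\text{on }\Omega_Y.\tag{4}$$
Let $\Gamma_Y\subset\Omega_Y$ be the maximal invariant set near $\Gamma_0$. By upper semicontinuity, the chain-recurrent set of $Y$ lies in the union of $\Gamma_Y$ and the continued hyperbolic zeros.

Near $o$, in the coordinates of the box, the equations $Y^u=Y^s=0$ define a curve parametrised by $\theta$. Along it, $Y^\theta$ is $C^2$-close to $\theta^2$. Let $\mu(Y)$ be its minimum, a $C^1$ function of $Y$. The model family, cut off away from $\Gamma_0$, has $\mu=\lambda$. So $\mu$ is a submersion, and we may choose the neighbourhood of $X$ so that $\{\mu>0\}$ is path-connected.

If $\mu(Y)>0$, then $\Gamma_Y$ contains no zero, so it is hyperbolic by (4). Join $Y$ to the model family within $\{\mu>0\}$. By the stability of isolated hyperbolic sets, $\Gamma_Y$ remains a suspended full shift along this path, and its closed orbits move by isotopy.

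If $\mu(Y)<0$, there are two hyperbolic zeros near $o$, with unstable manifolds of dimensions one and two. Let $z$ be either, and let $y\in\Gamma_Y$ lie in the section through $z$. Then $y$ is near $o$. Writing $y-z=(v,w,0)$, we have $Y(y)=(v,-w,0)$ up to an error small compared with $|y-z|$. Since $E^c$ is close to $\partial_\theta$ there, (4) forces $y=z$.

Again by (4), the nonconstant trajectories of $\Gamma_Y$ are transverse to the sections. They cannot cross the section through $z$, so they converge to zeros in both time directions. Being tangent to $E^c$, they do not lie in the one-dimensional separatrices. They therefore all run from the zero with two-dimensional unstable manifold to the other. So the chain-recurrent set of $Y$ is finite.

In both cases transversality remains to be checked. Off $\Omega_Y$, one of the two invariant manifolds through a point is open. At a nonsingular point of $\Omega_Y$, the tangent space to the stable manifold contains $E^s$ and $Y$, and that to the unstable manifold contains $E^u$. These span $TM$ by (4). □

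Now embed the handlebody of Corollary 4.3 as one side of a Heegaard splitting of $M$, stabilising once if its genus is too small for that corollary. Every link can be pushed off a spine of the other side, so the saddle set is universal in $M$. By Theorem 5.1, any family through $X$ which crosses $\{\mu=0\}$ transversally, with $\mu$ increasing, has the required behaviour. This proves the existence statement and the upper bound in the Main Theorem.

## 6 The Number of Homoclinic Curves

Let $n(M)$ be the least number of homoclinic curves in a Shil'nikov bifurcation for which $\Gamma_\lambda$ is universal in $M$ for all small $\lambda>0$.

**Theorem 6.1** *If $M$ is orientable, with Heegaard genus $g$ and first Betti number $b_1$, then*
$$\max(2,g,b_1+1)\le n(M)\le\max(2,g+1).$$
*For every $g\ge2$, both $n(M)=g$ and $n(M)=g+1$ occur.*

*Proof:* The upper bound was proved in §5. One homoclinic curve yields only one closed orbit, so $n\ge2$. For small $\lambda$, the set $\Gamma_\lambda$ lies in a genus $n$ handlebody about $\Gamma_0$, so Theorem 1.3 gives $n\ge g$.

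Every closed orbit of $\Gamma_\lambda$ is freely homotopic to a nonempty positive word in the $\gamma_i$. These loops must therefore span $H_1(M;\mathbb R)$ as a convex cone, which requires $n\ge b_1+1$. In particular, $n(M)=g+1$ for the connected sum of $g$ copies of $S^1\times S^2$.

For the other value, take $W=W_{g,2}$. The attaching curve of its 2-handle is nonzero in $H_1(N;\mathbb Z)$ but zero modulo $2$. Hence $\partial W$ is connected and $H_1(W;\mathbb Z_2)=\mathbb Z_2^g$.

The kernel of $H_1(\partial W;\mathbb Z_2)\to H_1(W;\mathbb Z_2)$ is Lagrangian, and the mapping class group acts transitively on Lagrangians. So we can attach a handlebody whose meridians span this kernel. The resulting manifold $M$ has $H_1(M;\mathbb Z_2)=\mathbb Z_2^g$, and hence genus at least $g$. Every link in $M$ can be pushed into $W$, so $n(M)\le g$ by Theorems 4.2 and 5.1. Thus both the genus and $n(M)$ equal $g$. □

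This completes the proof of the Main Theorem. One might expect the lower bound of Theorem 6.1 always to be attained, but in fact genus and homology do not determine $n(M)$.

**Proposition 6.2** *There are closed orientable manifolds $M_2$ and $M_3$, both of genus two and with $H_1=\mathbb Z$, such that $n(M_2)=2$ and $n(M_3)=3$.*

*Proof:* The manifold $W_{2,3}$ has torus boundary and fundamental group $\langle a,b\mid a^2b^3\rangle$. Fill it along the null-homologous slope to obtain $M_2$. Then $H_1(M_2)=\mathbb Z$ and $n(M_2)=2$, so the genus is at most two. The slope bounds a Seifert surface and hence lies in the second commutator subgroup. The quotient onto the symmetric group $S_3$ therefore survives the filling, and the genus is exactly two.

Let $M_3$ be zero surgery on the figure-eight knot. It has genus two, and it is the torus bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Projection to an eigenline makes $\pi_1(M_3)$ act on $\mathbb R$ by increasing affine maps, which include nontrivial translations and nontrivial dilations.

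Suppose that two homoclinic loops, acting as $a$ and $b$, sufficed. Their nonempty positive words would include a nontrivial translation, a nontrivial dilation and the identity. So one of them, say $a$, is a nontrivial dilation, with fixed point $x$, and $b$ moves $x$.

Assume $b(x)>x$, the other case being symmetric. Every positive word containing $b$ then moves $x$ to the right, while no positive power of $a$ is the identity. This contradiction gives $n(M_3)=3$. □

**Remark 6.3** We have no criterion which decides between $g$ and $g+1$ for every orientable manifold. Nor have we tried to minimise the number of hyperbolic zeros introduced in §5.

**AMS Subject Classification:** 37G20, 37D15, 57K10, 57K30.
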